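# Superfluid transition of nonrelativistic bosons in the dimensional crossover beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Berezinskii–Kosterlitz–Thouless transition point of a dilute Bose gas with one confined direction through next-to-leading order in the scattering length $a$. The ratio of the thickness $L$ to the thermal wavelength $\lambda$ is arbitrary, provided $a\ll L\ll\lambda^2/a$. For periodic boundary conditions the critical density and chemical potential contain only published constants, and both take an elementary form for $L\gtrsim\lambda$. For a general trap each involves one further universal number, which we do not evaluate. The crossover depends qualitatively on the confinement. Between hard walls the critical temperature at fixed mean density is not monotonic in $L$, and it overshoots the 3D value by a relative amount proportional to $\sqrt{a/\lambda}$. At fixed 2D scattering length, a periodic third dimension first raises and then lowers $T_c/\mu$. We also obtain the weak-coupling 2D scattering length of the box in closed form.

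## I. Introduction

A weakly interacting Bose gas becomes superfluid through Bose–Einstein condensation in three dimensions and through a Berezinskii–Kosterlitz–Thouless (BKT) transition in two. In both cases perturbation theory fails only for long-wavelength modes, which are classical. The critical point therefore follows from a few numbers of the classical $|\psi|^4$ model [1–3]. Cold atom experiments often lie between the two limits, with several transverse levels occupied.

Lammers, Boettcher, and Wetterich [4] followed the critical temperature through this crossover with a truncated functional renormalization group and periodic boundary conditions (pbc). They derived $a_{\rm 2D}=L\,e^{-L/2a}$ and found that the third dimension enhances $T_c/\mu$ at fixed $a_{\rm 2D}$. They also argued that other confinements behave similarly. The truncation has no small parameter at the transition. It gives values between 5 and 7, depending on the infrared cutoff, for a constant $\xi_\mu$ whose Monte Carlo value is 13.2 [3].

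The closest analytical work combines the planar criterion of Ref. [3] with Hartree–Fock theory for the transverse levels of a harmonic trap [5–7]. This captures the leading order and the mean-field part of the next. Delfino and Vicari studied the finite-size scaling of thick slabs [8], and Keepfer *et al.* simulated the crossover in a harmonic trap [9]. The strictly planar gas has recently been studied from weak to strong coupling [10]. Beyond-mean-field results across the crossover exist for the ground state [11], and the two-body problem in a box has been solved numerically [12]. To our knowledge, the complete first correction to the transition point in the crossover has not been given.

Here we derive this correction. We follow the matching strategy that Arnold, Moore, and Tomášik used for the homogeneous 3D gas [2], but we eliminate excited transverse levels together with the nonzero Matsubara frequencies. The main results are Eq. (10) for a general trap, Eqs. (13), (16), and (17) for pbc, and Eq. (21) for hard walls. They are asymptotic expansions in the sense of effective field theory, and we do not claim mathematical rigor. All numerical values follow from our closed formulas and published constants.

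Section II defines the model and states the nonperturbative input. Section III presents the transition point, Sec. IV treats the 2D limit, and Sec. V discusses the range of validity. The effective action, the mode sums, and the two-loop self-energy are derived in Apps. A, B, and C.

## II. Model

In units with $\hbar=k_B=2M=1$, so that $\lambda^2=4\pi/T$, the action is

$$
S=\int_0^{1/T}\!d\tau\int d^2x\,dz\,\Big[\varphi^*(\partial_\tau-\nabla^2+h-\mu)\varphi+\frac{g_\Lambda}{2}|\varphi|^4\Big].\tag{1}
$$

The gradient acts in the plane. The transverse Hamiltonian $h=-\partial_z^2+V(z)-E_0$ has real normalized eigenfunctions $f_j$ and eigenvalues $0=\Delta_0<\Delta_1\le\dots$. The bare coupling $g_\Lambda$ is tuned to $g=8\pi a>0$. It represents a repulsive potential with range of order $a$, whose shape does not matter at the order considered. The symbol $n$ denotes the density per area.

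The trap enters through the levels and the overlaps

$$
I=\int dz\,f_0^4,\qquad I_{ijkl}=\frac1I\int dz\,f_if_jf_kf_l,\qquad b=2aI=\frac{\tilde g}{2\pi},\tag{2}
$$

where $\tilde g$ is the usual dimensionless 2D coupling. Our expansion parameter is

$$
\epsilon=b\,\max(1,T/\Delta_1).\tag{3}
$$

For a well of width $L$, it is small when both $a/L$ and $x\equiv aL/\lambda^2$ are small. Remainders of second order in $\epsilon$ are understood up to logarithmic factors.

Near the transition, only the static component $\psi$ of the lowest level fluctuates strongly. It is governed by the classical weight $e^{-H}$ with

$$
H=\int d^2x\,\Big[|\nabla\psi|^2+r:\!|\psi|^2\!:+\frac u2:\!|\psi|^4\!:+\frac w6:\!|\psi|^6\!:\Big].\tag{4}
$$

The colons denote Wick ordering with respect to the propagator $1/(q^2+m^2)$.

Prokof'ev, Ruebenacker, and Svistunov [3] determined the critical point of this model for $w=0$. Expressed for the planar quantum gas at $\tilde g\to0$, their result is

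$$
n_c\lambda^2=\ln\frac{\xi}{\tilde g},\qquad \frac{\mu_c}{T}=\frac{\tilde g}{\pi}\ln\frac{\xi_\mu}{\tilde g},\qquad \xi=380(3),\quad \xi_\mu=13.2(4).\tag{5}
$$

We write $\theta=\ln(\xi/\xi_\mu)=3.36(3)$. In that limit $u=2\tilde gT$, $r=-\mu+(u/2\pi)\ln(T/m^2)$, and $n\lambda^2=\ln(T/m^2)+4\pi\langle:\!|\psi|^2\!:\rangle$.

Throughout we choose $m^2=u/2\xi$. Equation (5) then becomes the $v=0$ case of

$$
4\pi\langle:\!|\psi|^2\!:\rangle_c=c_nv+O(v^2),\qquad r_c=\frac{u}{2\pi}\big[\theta+c_rv+O(v^2)\big],\qquad v=-\frac{w}{24\pi u}.\tag{6}
$$

Here we make the standard assumption that the critical point depends smoothly on weak local perturbations. By dimensional analysis, $c_n$ and $c_r$ are pure numbers of the classical model, independent of the trap. They will not be needed for pbc.

## III. Superfluid transition

### A. General confinement

Let $N(y)=1/(e^y-1)$ and $y_j=\Delta_j/T$. For $j\ne0$ define $N_j=N(y_j)$ and $D_j=-\ln(1-e^{-y_j})$, and set $D_0=\ln(\xi/\tilde g)$. In App. A we show that integrating out all modes except $\psi$ gives Eq. (4) with

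$$
u=4\pi bT\,(1-bX),\qquad v=bW,\qquad W=\sum_{j\ne0}\frac{I_{000j}^2}{y_j},\tag{7}
$$

up to terms whose relative effect is $O(\epsilon^2)$. The correction to the coupling is

$$
\begin{aligned}
X={}&-2-\tfrac12\ln\big(2\pi e^{-\gamma}T\ell^2\big)+\sum_{(j,k)\ne(0,0)}I_{00jk}^2\Big[2J_{jk}+4\,\frac{D_k-D_j}{y_j-y_k}\Big]\\
&+8\sum_{j\ne0}\sum_k\frac{I_{000j}I_{0jkk}D_k}{y_j}.
\end{aligned}\tag{8}
$$

Here $\gamma$ is Euler's constant and $\ell$ is the two-body length defined in Eq. (23). The difference quotient means $N_j$ when $y_j=y_k$. Finally,

$$
J_{jk}=\int_0^\infty\!\frac{N(t+y_k)\,dt}{2t+y_j+y_k}\quad(k\ne0),\qquad
J_{j0}=\frac{D_0}{y_j}-\int_0^\infty\!\frac{2tN(t)\,dt}{y_j(2t+y_j)}.\tag{9}
$$

The critical density is

$$
\boxed{\,n_c\lambda^2=\sum_jD_j+b\Big\{X+\theta+c_nW-2\sum_{j\ne0}N_j\Big[\theta+\sum_k(I_{jjkk}-I_{00kk})D_k\Big]\Big\}+O(\epsilon^2).}\tag{10}
$$

The first sum is the known leading order. The inner sum over $k$ and the last line of Eq. (8) are Hartree–Fock shifts of the levels and of the lowest orbital, as in Refs. [5–7]. The remaining terms describe fluctuations and are of the same order in $b$.

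The critical chemical potential is

$$
\mu_c=e_0-r_c-2b\,(r_c-m^2)\Big(\sum_{j\ne0}I_{00jj}N_j-\frac12\Big)+\Sigma_2+O(u\epsilon^2).\tag{11}
$$

Here $e_0$ is the lowest Hartree–Fock level of App. A, and $\Sigma_2$ is the convergent two-loop integral (C1).

### B. Periodic boundary conditions

For pbc we label the levels by $j\in\mathbb Z$, with $y_j=\pi j^2\lambda^2/L^2$. Then $b=2a/L$, $\ell=L$, and $I_{00jk}=\delta_{jk}$. Thus $W=0$, and $c_n$ and $c_r$ drop out. The density is uniform, so the level shifts vanish as well. With $J(y)=\int_y^\infty N(t)\,dt/t$ we find, for any $L/\lambda$,

$$
X=-2-\tfrac12\ln\big(2\pi e^{-\gamma}TL^2\big)+\sum_{j\ne0}\big[J(y_j)+4N_j\big],\tag{12}
$$

$$
n_c\lambda^2=\ln\frac{\xi L}{4\pi a}+\sum_{j\ne0}D_j+\frac{2a}{L}\Big[X+\theta-2\theta\sum_{j\ne0}N_j\Big]+O(\epsilon^2),\tag{13}
$$

$$
\mu_c=2bT\big[n_c\lambda^2-\theta(1-bX)\big]+\Sigma_2+O(u\epsilon^2).\tag{14}
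$$

For $L\gtrsim\lambda$ all sums can be evaluated, up to terms that decay as $e^{-2\pi L/\lambda}$ and that we now drop. Appendix B gives

$$
bX=\frac{10\pi}{3}x+12\,\zeta(\tfrac12)\frac a\lambda,\tag{15}
$$

and hence

$$
\boxed{\,n_c\lambda^2=\zeta(\tfrac32)\frac L\lambda+\ln\frac{\xi}{16\pi^2x}-\frac{2\pi}{3}(2\theta-5)\,x+4(3-\theta)\,\zeta(\tfrac12)\frac a\lambda+O(x^2).}\tag{16}
$$

Numerically, the right side is $2.612\,L/\lambda+\ln(2.41/x)-3.6(1)\,x+2.1(2)\,a/\lambda$.

The chemical potential is best referred to the critical value $\mu_c^{\rm 3D}(T)$ of the infinite gas. With $\mathcal L_\mu=\ln(\xi_\mu/16\pi^2x)$, App. C gives

$$
\boxed{\,\frac{\mu_c-\mu_c^{\rm 3D}}{T}=\frac{4a^2}{\lambda^2}\Big[\frac{\mathcal L_\mu}{x}+2\pi(3\mathcal L_\mu+c_0)+4\zeta(\tfrac12)\frac\lambda L(3-2\mathcal L_\mu)+O(x)\Big],}\tag{17}
$$

$$
c_0=\frac53-4\ln(2\xi_\mu)+2\ln2\pi-\frac{2\zeta'(2)}{\zeta(2)}+288\pi^2\mathcal R=-1.15(12).\tag{18}
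$$

The number $\mathcal R=0.001920(2)$ is the published critical mass parameter of the 3D classical model [2]. Solving Eqs. (13)–(17) for $T$ gives $T_c$ at fixed density or fixed chemical potential.

There are two independent checks.

- For $x\to0$, Eq. (15) renormalizes the coupling by $1-12\zeta(\frac12)a/\lambda$, and Eq. (A8) renormalizes $\mu$ by $1-4\zeta(\frac12)a/\lambda$. These are the 3D matching coefficients in Eqs. (3.14) and (3.24) of Ref. [2].
- The constant $\xi$ enters each term of Eq. (14) through our choice of $m$. It cancels in Eq. (17), as it must.

### C. Hard walls

In a box we label the modes by $p=j+1\ge1$, with wave functions $\sqrt{2/L}\,\sin(p\pi z/L)$. Then $b=3a/L$. Using the labels $p,q$ on the overlaps,

$$
I_{11pq}=\tfrac23\delta_{pq}+\tfrac13\delta_{p+q,2}-\tfrac13\delta_{|p-q|,2},\quad
I_{ppqq}=\tfrac23+\tfrac13\delta_{pq},\quad
I_{13qq}=\tfrac13(\delta_{q2}-\delta_{q1}).\tag{19}
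$$

In particular $W=L^2/18\pi\lambda^2$. For $\lambda\ll L\ll\lambda^2/a$, Eq. (10) reduces to (App. B)

$$
n_c\lambda^2=\zeta(\tfrac32)\frac L\lambda+\ln\frac{C\lambda^3}{aL^2}+\frac{9x}{\pi}\ln\frac1x+O\Big(x+\frac\lambda L\Big),\qquad C=\frac{\xi}{48\sqrt\pi}=4.47.\tag{20}
$$

The unknown $c_n$ affects only the remainder.

The logarithm in Eq. (16) is positive whenever $x\ll1$. The first logarithm in Eq. (20) instead changes sign at $L\sim(\lambda^3/a)^{1/2}$. There $x\sim\sqrt{a/\lambda}$, so the expansion is still controlled.

To see the consequence, fix the mean density $n/L=\zeta(\frac32)/\lambda_0^3$, and let $T_0=4\pi/\lambda_0^2$ be the condensation temperature of the ideal 3D gas. For $L$ of order $(\lambda_0^3/a)^{1/2}$, Eq. (20) gives

$$
\frac{T_c}{T_0}=1-\frac{2}{3\zeta(\frac32)}\frac{\lambda_0}{L}\Big[\ln\frac{C\lambda_0^3}{aL^2}+\frac{9x}{\pi}\ln\frac1x\Big]+O\Big(\frac{a}{\lambda_0}\Big).
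$$

To leading order this is maximal where the first logarithm equals $-2$, that is, at $L_*=e\,(C\lambda_0^3/a)^{1/2}$. The maximum is

$$
\boxed{\,\frac{T_c^{\max}}{T_0}=1+\frac{4}{3e\,\zeta(\frac32)\sqrt C}\sqrt{\frac a{\lambda_0}}-\frac{3}{\pi\zeta(\frac32)}\frac{a}{\lambda_0}\ln\frac{\lambda_0}{a}+O\Big(\frac a{\lambda_0}\Big).}\tag{21}
$$

The two coefficients are $0.089$ and $0.366$. The interacting 3D gas has only $T_c/T_0\simeq1+1.82\,a/\lambda_0$ [2]. At weak coupling a slab of thickness $L_*$ therefore becomes superfluid at a higher temperature than the bulk gas, and $T_c(L)$ is not monotonic.

The walls deplete the thermal cloud near them and so raise the density in the interior. This effect is known for ideal gases in finite cavities [13]. In a slab it competes with 2D fluctuations, and the competition produces the square-root law.

## IV. 2D limit

### A. T-matrix and effective 2D scattering length

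We regularize the pair propagator by a lower cutoff $t_0$ on its imaginary time, so that $g_\Lambda=g+g^2\int_{t_0}^\infty dt\,(8\pi t)^{-3/2}+\dots$. For two atoms in the lowest level, the second Born approximation gives

$$
\frac1{T_{\rm 2D}(E)}=\frac1{4\pi b}+B(E)+O(b),\qquad
B(E)=\int_0^\infty\!dt\,\Big[\frac{e^{Et}F(t)}{8\pi t}-\frac{1}{I(8\pi t)^{3/2}}\Big],\tag{22}
$$

with $F(t)=\sum_{jk}I_{00jk}^2e^{-t(\Delta_j+\Delta_k)}$. The center of mass need not separate. The low-energy limit defines $\ell$:

$$
B(E)\to-\frac1{8\pi}\ln\Big(\!-\frac{E\ell^2}{2}\Big),\qquad a_{\rm 2D}=\ell\,e^{-1/b}\,[1+O(b)].\tag{23}
$$

We use the convention of Ref. [4] for $a_{\rm 2D}$. For pbc that reference finds

$$
B(E)=-\frac1{4\pi}\ln\Big[2\sinh\Big(\frac L2\sqrt{-E/2}\Big)\Big],\qquad \ell=L.\tag{24}
$$

For a harmonic trap with oscillator length $\ell_z$, one has $\ell=\ell_z\sqrt{\pi/0.905}$ [14].

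For the box, set $s=\pi^2t/L^2$. Equation (19) gives

$$
\begin{aligned}
F&=1+\frac49\sum_{p\ge2}e^{-2s(p^2-1)}+\frac29\sum_{p\ge2}e^{-2sp^2}\\
&=\frac13\sum_{p\in\mathbb Z}e^{-2sp^2}+\frac23(1-e^{-2s})+\frac49\sum_{p\ge2}\big(e^{-2s(p^2-1)}-e^{-2sp^2}\big).
\end{aligned}\tag{25}
$$

The first term of the second line is one third of $F$ for a ring of length $2L$. Since $1/I=2L/3$, it absorbs the whole subtraction in Eq. (22). The other terms give Frullani integrals. Using $\prod_{p\ge2}p^2/(p^2-1)=2$,

$$
8\pi B\to-\frac13\ln(-2EL^2)+\frac23\ln\frac{2\pi^2}{-EL^2}+\frac49\ln2 ,
$$

and therefore

$$
a_{\rm 2D}^{\rm(box)}=2^{1/9}\pi^{-2/3}\,L\,e^{-L/3a}\,[1+O(a/L)].\tag{26}
$$

This supplies the box formula anticipated in Ref. [4].

The term of $B$ linear in $E$ provides a check. In the convention of Ref. [12], it gives the effective range

$$
R_s=-2\sum_{(j,k)\neq(0,0)}\frac{I_{00jk}^2}{\Delta_j+\Delta_k}=-\frac{L^2}{27}\Big(1+\frac3{\pi^2}\Big)=-0.193\,(L/2)^2 .
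$$

The numerical solution of Ref. [12] finds $-0.19\,(L/2)^2$ away from resonances.

### B. Residual influence of the third dimension

To the present order $4\pi T/u=1/b+X$. By Eq. (23), the term $1/b$ and the logarithm in $X$ combine into $-\frac12\ln(2\pi e^{-\gamma}Ta_{\rm 2D}^2)$. We can thus compare the confined gas with a planar gas of the same $a_{\rm 2D}$ and $T$. For $T\ll\Delta_1$, Eq. (10) gives

$$
(n_c-n_c^{\rm 2D})\lambda^2\simeq\sum_{j\ne0}e^{-y_j}+bW\Big(18\ln\frac\xi{\tilde g}+c_n\Big).\tag{27}
$$

For pbc the difference is positive and, through this order, exponentially small. At fixed areal density the third dimension thus lowers $T_c$.

If $f_0$ is not constant, a power law in $T/\Delta_1$ appears. It comes from the three-body attraction mediated by virtual transverse excitations, which is familiar from waveguides [15]. In a harmonic trap of frequency $\omega$, the overlaps $I_{000,2p}^2=16^{-p}\binom{2p}{p}$ give $W=(T/\omega)\ln(8-4\sqrt3)$.

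At fixed chemical potential two effects compete. For pbc and $y_1=4\pi^2/TL^2\gg1$, Eq. (14) and App. C give

$$
\frac{\mu_c-\mu_c^{\rm 2D}}{T}\simeq4b\,e^{-y_1}-\frac{\pi^4b^2}{72\,y_1}.\tag{28}
$$

The first term is the repulsion by atoms in excited levels. The second reflects the weaker scattering of thermal atoms due to the effective range. In very thin slabs the second term dominates, and $T_c/\mu$ is enhanced. This is the sign that Ref. [4] reported at stronger coupling. At weak coupling the enhancement ends at $y_1e^{-y_1}\simeq\pi^4b/288$, where $T$ is still well below $\Delta_1$. Beyond this thickness $T_c/\mu$ falls below its planar value.

## V. Discussion

For the periodic slab of Ref. [4], Eqs. (13)–(17) give the transition line with an exact first correction and a known order of error. Equation (15) shows that the practical expansion parameter for $L\gtrsim\lambda$ is about $10x$. The crossover of Ref. [4] at fixed $a$ has $a/\lambda\approx0.002$ near the 3D transition. There $x\le0.02$ covers thicknesses up to $10\lambda$, at which $T_c/\mu$ is already within about 5% of its 3D value. At $x=0.02$ the new terms in Eq. (17) increase the shift of $\mu_c$ by more than a quarter.

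Periodic boundary conditions reproduce the form of the two-body parameters of other traps, as Eq. (26) confirms. They miss two many-body effects: the power law in Eq. (27) and the maximum (21). The maximum is small, and Eq. (21) is quantitative only for $a/\lambda_0$ well below $10^{-3}$.

Two problems remain open. First, our expansion does not cover $x\gtrsim0.1$. There several transverse levels are strongly coupled, and the scaling regime of Ref. [8] eventually takes over. Second, for hard walls and harmonic traps the nonlogarithmic part of the first correction contains $c_n$ or $c_r$. One study of the classical model (4) with a weak sextic term would fix both numbers for all traps.

## Appendix A: Effective action

### 1. Reference gas

For given $m$, consider free bosons with one-body energy $-\nabla^2+\tilde h+m^2$, where

$$
\tilde h=h+2g\,n_{\rm ref}(z)-e_0 .\tag{A1}
$$

Here $n_{\rm ref}(z)$ is their own density, and $e_0$ is chosen so that the lowest eigenvalue of $\tilde h$ vanishes. To leading order, level $k$ holds the areal density $TD_k/4\pi$. This includes $k=0$, since $\ln(T/m^2)\simeq D_0$. First-order perturbation theory in $2gn_{\rm ref}$ gives

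$$
\delta\Delta_j=2bT\sum_k(I_{jjkk}-I_{00kk})D_k,\qquad
\frac{\delta I}{I}=-8b\sum_{j\ne0}\sum_k\frac{I_{000j}I_{0jkk}D_k}{y_j}.\tag{A2}
$$

We Wick order with respect to this gas, using $|\varphi|^4={:\!|\varphi|^4\!:}+4n_{\rm ref}|\varphi|^2-2n_{\rm ref}^2$. Up to a constant, the action is exactly

$$
S=S_{\rm ref}+\int\Big[\sigma:\!|\varphi|^2\!:+\frac g2:\!|\varphi|^4\!:+\frac{g_\Lambda-g}{2}|\varphi|^4\Big],\qquad \sigma=e_0-\mu-m^2 .\tag{A3}
$$

Near the transition $\sigma=O(u)$. We now write $\varphi=\Phi+\chi$ with $\Phi=\sqrt T\,\psi\,\tilde f_0(z)$, where $\tilde f_0$ is the ground state of $\tilde h$, and integrate out $\chi$ by a cumulant expansion.

### 2. Power counting

Every $\chi$ line carries either a nonzero Matsubara frequency or a transverse excitation. It therefore decays in the plane over a length $1/K$, with $K^2\sim\min(T,\Delta_1)$ and $u/K^2\sim\epsilon$.

Take a connected term with $s$ vertices, Wick order it in $\psi$, and expand it in gradients. Since $\psi$ is dimensionless, an operator with $2d$ gradients has a coefficient of order $u\epsilon^{s-1}K^{-2d}$, up to logarithms. For $d=0$ its relative effect is $\epsilon^{s-1}$.

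Gradients cost at least one more factor of $\epsilon$. The operator has no self-contractions, so its momenta are either soft, with $q^2\sim u$, or run in a loop containing another vertex. The first cumulant is local. Through relative order $\epsilon$ we therefore need only the first cumulant and the gradient-free part of the second. In particular, there is no field renormalization at this order.

For the two wells this counting remains valid when $L\gg\lambda$. The level sums are then those of the 3D classical theory, whose only divergence after Wick ordering is the logarithm in the two-loop self-energy. Momenta of order $1/\lambda$ contribute powers of $a/\lambda\le x$.

### 3. Couplings

The first cumulant gives $r=m^2+\sigma$ and $u=gT(I+\delta I)$, together with the counterterms. Let $G$ be the reference propagator between two points, and $\bar G$ the same with the points exchanged. By Wick's theorem, the $g^2$ part of the second cumulant is

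$$
\begin{aligned}
-g^2\iint\Big\{&:\!|\Phi|^2\Phi^*|\Phi'|^2\Phi'\!:[G]+\tfrac12:\!\Phi^{*2}\Phi'^2\!:[G^2]\\
&+2:\!|\Phi|^2|\Phi'|^2\!:[G\bar G]+2:\!\Phi^*\Phi'\!:[G^2\bar G]\Big\}.
\end{aligned}\tag{A4}
$$

A square bracket means that the contribution made only of $\psi$ lines is subtracted.

At zero momentum the first term gives $w=-6(4\pi b)^2TW$, that is, $v=bW$. The next two give $\delta u=-(4\pi b)^2T(P+4Q)$. Write $E_j=q^2+\Delta_j+m^2$, $\nu_j=N(E_j/T)$, and $\int_q=\int d^2q/(2\pi)^2$. The frequency sums yield

$$
\begin{aligned}
P&=\sum_{jk}I_{00jk}^2\int_q\frac{1+\nu_j+\nu_k}{E_j+E_k}-\frac{T}{4\pi m^2},\\
Q&=\sum_{jk}I_{00jk}^2\int_q\frac{\nu_k-\nu_j}{E_j-E_k}-\frac{T}{4\pi m^2}.
\end{aligned}\tag{A5}
$$

With the counterterm, the vacuum part of $P$ is $B(-2m^2)\simeq-\ln(m^2\ell^2)/8\pi$. Its thermal $(0,0)$ term is $J(m^2/T)/4\pi$. The Laurent series of $\int_0^\infty t^{z-1}N(t)\,dt=\Gamma(z)\zeta(z)$ at $z=0$ implies

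$$
J(y)=\frac1y+\frac12\ln\frac{e^\gamma y}{2\pi}+O(y).\tag{A6}
$$

Including the subtraction, these parts of $P$ add up to $-\ln(2\pi e^{-\gamma}T\ell^2)/8\pi$. The subtracted $(0,0)$ term of $Q$ is

$$
\frac1{4\pi}\Big[N(m^2/T)-\frac T{m^2}\Big]\simeq-\frac1{8\pi}.\tag{A7}
$$

In all other terms we may set $m=0$, except in $\int_q\nu_0\simeq TD_0/4\pi$. They give the double sum in the first line of Eq. (8). Hence $X=4\pi(P+4Q)-\delta I/(bI)$ is Eq. (8).

As a check, the coefficient of $D_0$ in $X$ is $(2+8+8)W$. This equals the shift $\delta u=3wD_0/4\pi$ required by Wick ordering of the sextic term.

The last term of Eq. (A4), together with its counterterm, defines $\Sigma_2$. Adding the $\sigma g$ part of the second cumulant gives

$$
r=m^2+\sigma\Big[1-2b\Big(\sum_{j\ne0}I_{00jj}N_j-\frac12\Big)\Big]+\Sigma_2 .\tag{A8}
$$

Setting $r=r_c$ yields Eq. (11).

### 4. Density

Cross terms between $\Phi$ and $\chi$ vanish on integration over $\tau$ and $z$. So $n\lambda^2$ has three parts.

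1. The reference gas contributes

   $$
   \ln\frac T{m^2}+\frac{m^2}{2T}+\sum_{j\ne0}\Big[D_j-N_j\frac{m^2+\delta\Delta_j}{T}\Big].\tag{A9}
   $$

2. The field $\psi$ contributes $4\pi\langle:\!|\psi|^2\!:\rangle_c=c_nbW$, by Eq. (6).

3. The response of $\langle:\!|\chi|^2\!:\rangle$ to $\sigma$ contributes $-(\sigma/T)(\sum_{j\ne0}N_j-\frac12)$. Its first-order response to the quartic vertex is proportional to $\epsilon\langle:\!|\psi|^2\!:\rangle_c=O(\epsilon^2)$.

The third part replaces $m^2$ by $m^2+\sigma\simeq r_c\simeq2b\theta T$ in the nonlogarithmic terms of Eq. (A9). With $\ln(T/m^2)=\ln(2\xi T/u)\simeq D_0+bX$ we obtain Eq. (10).

For pbc, $e_0$ equals $2bT$ times expression (A9). The first and third terms of Eq. (11) then add up to $2bT\,n_c\lambda^2$, which gives Eq. (14).

## Appendix B: Mode sums

A function $f$ with Mellin transform $\hat f$ satisfies

$$
\sum_{j\ne0}f(sj^2)=\int\frac{dz}{2\pi i}\,2\zeta(2z)\hat f(z)s^{-z}.
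$$

For $-\ln(1-e^{-y})$, $N(y)$, and $J(y)$, the transforms are $\Gamma(z)\zeta(1+z)$, $\Gamma(z)\zeta(z)$, and $\Gamma(z)\zeta(z)/z$. The zeros of $\zeta(2z)$ cancel all poles at negative integers. With $s=\pi\lambda^2/L^2$, the poles at $z=1,\frac12,0$ give

$$
\sum_{j\ne0}D_j\simeq\zeta(\tfrac32)\frac L\lambda+\ln\frac{\lambda^2}{4\pi L^2},\tag{B1}
$$

$$
\sum_{j\ne0}N_j\simeq\frac{\pi L^2}{3\lambda^2}+\zeta(\tfrac12)\frac L\lambda+\frac12,\tag{B2}
$$

$$
\sum_{j\ne0}J(y_j)\simeq\frac{\pi L^2}{3\lambda^2}+2\zeta(\tfrac12)\frac L\lambda+\frac12\ln\big(2\pi e^{-\gamma}TL^2\big).\tag{B3}
$$

By Poisson summation, the remainders are set by the singularities at $k_z^2=\pm2\pi iT$ and decay as $e^{-2\pi L/\lambda}$. Inserting these sums into Eqs. (12) and (13) gives Eqs. (15) and (16).

For the box, the levels are $y=s(p^2-1)$ with $s=\pi\lambda^2/4L^2$. Replacing $p^2-1$ by $p^2$ for $p\ge2$ lowers $\sum_{j\neq0} D_j$ by $\ln2+O(\sqrt s)$. The resulting sum is half of Eq. (B1) at length $2L$, minus its $p=1$ term $-\ln s$. Hence

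$$
\sum_{j\ne0}D_j=\zeta(\tfrac32)\frac L\lambda+\ln\frac{\sqrt\pi\,\lambda^3}{8L^3}+O(\lambda/L).\tag{B4}
$$

Adding $D_0=\ln(\xi L/6\pi a)$ gives the first two terms of Eq. (20).

In the braces of Eq. (10), the terms of order $L^2/\lambda^2$ follow from the replacement $N(y)\to1/y$. Then $J_{jk}+J_{kj}\to(D_k-D_j)/(y_j-y_k)$. By Eq. (19), the $D_j$ occur only in differences, and all sums converge. The only large logarithm is $D_0-D_j=\ln(1/x)+O(1)$ at fixed $j$. Its coefficient is

$$
b\Big(18W+\frac23\sum_{j\ne0}N_j\Big)\simeq\frac{3a}{L}\,(1+2)\,\frac{L^2}{\pi\lambda^2}=\frac{9x}{\pi},\tag{B5}
$$

where we used $\sum_{p\ge2}1/(p^2-1)=3/4$. This completes Eq. (20).

## Appendix C: Two-loop self-energy

From Eqs. (A3) and (A4),

$$
\Sigma_2=-2g^2\Big\{\int_0^\infty\!d\tau\Big[\Theta(\tfrac1T-\tau)\,\mathcal S(\tau)-\frac{\int dz\,f_0^2n_{\rm ref}}{(8\pi\tau)^{3/2}}\Big]-T^2I^2\!\int\!d^2\rho\,\Big[\frac{K_0(m\rho)}{2\pi}\Big]^3\Big\},\tag{C1}
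$$

where $\Theta$ is the step function and

$$
\mathcal S(\tau)=\int d^2\rho\,dz\,dz'\,f_0(z)f_0(z')\,G(\tau)^2\,G(\tfrac1T-\tau),
$$

$$
G(\tau)=\sum_{l\ge0}\sum_jf_j(z)f_j(z')\,\frac{e^{-t(\Delta_j+m^2)-\rho^2/4t}}{4\pi t}\bigg|_{t=\tau+l/T}.
$$

At this order the unperturbed modes may be used throughout, including in $n_{\rm ref}$. We now evaluate the two limits for pbc.

*Thick slab.* We split each line into its static part, with all transverse levels, and its nonstatic part. We use dimensional regularization with $\overline{\rm MS}$ scale $\bar M$. The poles cancel in the sum of the parts. By frequency conservation the diagram has zero, one, or three static lines. Nonstatic lines have range $\lambda/2\pi$ and may be replaced by their $L=\infty$ forms. Set

$$
\mathcal L=-\ln(m^2L^2)\simeq\ln(\xi/16\pi^2x)=\mathcal L_\mu+\theta .
$$

The contributions to the braces of Eq. (C1) are as follows.

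(i) The part without static lines does not depend on $L$.

(ii) A single static line multiplies a short-ranged isotropic kernel. The weight of this kernel is $4\zeta(\frac12)/T\lambda^3$, by Eqs. (3.12) and (3.13) of Ref. [2]. At 3D distance $R$, the static line is $T/4\pi R$ plus a function that is harmonic near the origin up to $O(m^2)$. The image sum gives this function the value

$$
-\frac{T}{2\pi L}\ln\Big(2\sinh\frac{mL}2\Big)\simeq\frac{T\mathcal L}{4\pi L}
$$

at the origin. By the mean value property, the $L$-dependent contribution is $\zeta(\frac12)\mathcal L/\pi L\lambda^3$. We denote the sum of the $L$-independent parts of (i) and (ii) by $A(\bar M)$.

(iii) For three static lines we expand in $mL\ll1$. The term with all three lines in the lowest level is subtracted in Eq. (C1). The region where all momenta are of order $1/L$ gives the massless two-loop sunset sum-integral at zero external momentum. This vanishes identically in dimensional regularization [16]. What remains is the region with one soft line,

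$$
\frac{3T^2}{L^2}\int_q\frac1{q^2+m^2}\sum_{j\ne0}\int_{q'}\frac1{(q'^2+\Delta_j)^2}\;\to\;\frac{T^2}{64\pi^2}\Big[\ln\frac{\bar M^4L^4}{4\pi^2}+\mathcal L+\frac{2\zeta'(2)}{\zeta(2)}\Big].\tag{C2}
$$

In $2-2\delta$ planar dimensions the subtracted pole is $T^2/64\pi^2\delta$. This is the ultraviolet pole of the 3D sunset, as required.

We choose $\bar M=gT$, so that $\bar ML=32\pi^2x$. Then

$$
\frac{\Sigma_2+2g^2A}{T}=-\frac{8\pi a^2}{\lambda^2}\Big[\mathcal L+4\ln(32\pi^2x)-2\ln2\pi+\frac{2\zeta'(2)}{\zeta(2)}\Big]-32\zeta(\tfrac12)\frac{a^2}{\lambda L}\mathcal L .\tag{C3}
$$

The same constant $A$ enters the matching of the infinite gas to the 3D classical model. That model has mass parameter $r_3=-\mu+2g\zeta(\frac32)/\lambda^3-2g^2A$, and its coupling is $u_3=3gT$ in the normalization of Ref. [2]. It is critical at $r_3(\bar M=u_3/3)=\mathcal Ru_3^2$ with $\mathcal R=0.001920(2)$, see Eq. (3.1b) of Ref. [2]. Thus

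$$
\mu_c^{\rm 3D}=2g\,\zeta(\tfrac32)/\lambda^3-2g^2A-9\mathcal Rg^2T^2+O(Ta^3/\lambda^3).\tag{C4}
$$

We insert Eqs. (15), (16), and (C3) into Eq. (14) and subtract Eq. (C4). The constant $A$ cancels. With $\ln(32\pi^2x)=\ln(2\xi_\mu)-\mathcal L_\mu$, the result is Eqs. (17) and (18).

*Thin slab.* After the frequency sums, the integrand of the diagram is

$$
\frac{\nu_3(1+\nu_1+\nu_2)-\nu_1\nu_2}{E_1+E_2-E_3},
$$

where the subscripts now label the lines, and line 3 carries the total momentum of lines 1 and 2. Bose factors of excited levels are $O(e^{-y_1})$. If two lines are in the lowest level, so is the third, and the term does not depend on $L$ at fixed $b$.

All logarithmic and power-law dependence on $L$ therefore comes from the term linear in $\nu_3$. It contributes $-2(4\pi b)^2\int_q\nu_0\,{\rm Re}\,B(q^2/2-m^2)$ to $\Sigma_2$. By Eq. (24),

$$
{\rm Re}\,B(E)=-\frac1{8\pi}\ln\frac{|E|L^2}{2}+\frac{L^2E}{192\pi}+O(L^4E^2).\tag{C5}
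$$

The logarithm combines with the first-order term to produce $a_{\rm 2D}$. Using $\int_q q^2N(q^2/T)=\zeta(2)T^2/4\pi$, the next term gives

$$
\delta\Sigma_2=-\frac{\pi^2b^2L^2T^2}{288}=-\frac{\pi^4b^2T}{72\,y_1}.
$$

Adding the term $2bT\sum_{j\ne0}D_j\simeq4bTe^{-y_1}$ from Eq. (14) gives Eq. (28).
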